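\documentclass{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\gD}{\mathfrak{D}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\se}{\sigma_{\mathrm{ess}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Essential spectrum and $\delta'$-interactions]{Criteria for stability of the essential spectrum of Schr\"odinger operators with $\delta'$-interactions}
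\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Schr\"odinger operator, $\delta'$-interaction, essential spectrum, Birman's theorem}
\subjclass[2020]{34L40; 34L05; 47A55; 81Q10}

\begin{abstract}
Kostenko and Malamud gave a sufficient condition, of Birman type, for a Hamiltonian with $\delta'$-interactions on a discrete set $X\subset\R_+$ to have the same essential spectrum as the direct sum of the Neumann operators between the points of $X$. We replace it by an explicit condition which is necessary and sufficient for this conclusion to hold for all admissible potentials, and equally for the resolvent difference to be compact. We also characterize the Hamiltonians whose spectrum accumulates only at zero and infinity, and we solve the problem of $h$-stability for potentials with vanishing means. The intensities are arbitrary real numbers, and semiboundedness is not assumed.
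\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

This paper deals with the essential spectrum of the operator generated in $L^2(\R_+)$, $\R_+=[0,\infty)$, by the expression
\[
-\frac{d^2}{dx^2}+q(x)+\sum_{k=1}^\infty\beta_k(\cdot,\delta'_k)\delta'_k,\qquad \delta'_k=\delta'(x-x_k).
\]
Here $X=\{x_k\}_1^\infty$, $0=x_0<x_1<\dots$, $x_k\to\infty$, the intensities $\beta_k$ are real, and the potential $q\in L^1_{\rm loc}(\R_+)$ is real. We put
\[
\Delta_k=[x_{k-1},x_k],\qquad d_k=x_k-x_{k-1},\qquad \ell_k=\min\{d_k,1\},\qquad d^*=\sup_kd_k .
\]

The model was given a rigorous meaning by Gesztesy and Holden \cite{GH}; see \cite{AGHH} for its history. Let $\gD$ consist of the functions which belong to $W^{2,1}(\Delta_k)$ for each $k$ and satisfy
\begin{equation}\label{eq:bc}
f'(x_k+)=f'(x_k-),\qquad f(x_k+)-f(x_k-)=\beta_kf'(x_k),\qquad k\in\N.
\end{equation}
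The operator $\rH^0_{X,\beta,q}$ acts as $\tau_qf=-f''+qf$ on the compactly supported $f\in\gD$ with $f'(0)=0$ and $\tau_qf\in L^2(\R_+)$. Its closure is denoted by $\rH_{X,\beta,q}$. Infinite intensities correspond to
\[
\rH^N_{X,q}=\bigoplus_{k\in\N}\rH^N_{q,k},
\]
where $\rH^N_{q,k}$ is $\tau_q$ on $\Delta_k$ with Neumann boundary conditions. The index $q$ is dropped if $q=0$.

Exner \cite{Ex} compared these two operators in his study of $\delta'$ Wannier--Stark ladders. For bounded potentials, a reduction to Jacobi matrices and sufficient conditions for compactness of resolvent differences were found in \cite{KM10}. Our starting point is the following analog of Birman's theorem \cite{Bir}, due to Kostenko and Malamud \cite[Theorem 1.3]{KM}. \emph{If}
\begin{equation}\label{eq:KMq}
d^*<\infty,\qquad \sup_k\frac1{d_k}\int_{\Delta_k}q_-\,dx<\infty,
\end{equation}
\emph{and}
\begin{equation}\label{eq:KMb}
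|\beta_k|\min\{d_k,d_{k+1}\}\to\infty,
\end{equation}
\emph{then $\se(\rH_{X,\beta,q})=\se(\rH^N_{X,q})$. If moreover $d_k^{-1}\int_{\Delta_k}|q|\,dx\to0$, then}
\begin{equation}\label{eq:KM2}
\se(\rH_{X,\beta,q})=\se(\rH^N_X).
\end{equation}
A partial converse is proved in \cite[\S4.4]{KM}. It requires negative intensities, a semibounded operator, and equality of the essential spectra for the whole family $h\beta$, $h>0$ (\emph{$h$-stability}). Related decoupling arguments were used in \cite{BK} to construct operators with prescribed essential spectrum.

Our aim is to turn this theorem into a criterion. Call $q$ \emph{admissible} if there are $\theta<1$ and $C>0$ such that
\begin{equation}\label{eq:adm}
-\int_{\Delta_k}q|f|^2dx\le\int_{\Delta_k}\big(\theta|f'|^2+C|f|^2\big)dx,\qquad f\in W^{1,2}(\Delta_k),\ k\in\N .
\end{equation}
Bounded potentials are admissible, and \eqref{eq:KMq} implies admissibility \cite[\S2.3]{KM}. For a real $p\in L^1_{\rm loc}(\R_+)$ set
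\[
m_k(p)=\sup\Big\{\frac1{\ell_k}\int_J|p|\,dx:\ J\subset\Delta_k\text{ is an interval of length }\ell_k\Big\}.
\]
We say that $p$ has \emph{bounded means} if $\sup_km_k(p)<\infty$, and \emph{vanishing means} if $m_k(p)\to0$. For $d^*<\infty$ the number $m_k(p)$ is comparable with $d_k^{-1}\int_{\Delta_k}|p|\,dx$. Two self-adjoint operators are called \emph{resolvent comparable} if the difference of their resolvents is compact. Their essential spectra then coincide.

The main result is proved in Section \ref{sec:stab}.

\begin{theorem}\label{th:main}
Let $X$ and $\beta$ be arbitrary and let $p$ have bounded means. The following statements are equivalent.
\begin{itemize}
\item[(i)] For every admissible $q$ the operator $\rH_{X,\beta,p+q}$ is self-adjoint, lower semibounded, and resolvent comparable with $\rH^N_{X,q}$.
\item[(ii)] $\rH_{X,\beta,p+q}$ and $\rH^N_{X,q}$ are resolvent comparable for some $q\in L^\infty(\R_+)$.
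\item[(iii)] $\se(\rH_{X,\beta,p+q})=\se(\rH^N_{X,q})$ for every $q\in L^\infty(\R_+)$.
\item[(iv)] As $k\to\infty$,
\begin{gather}
\beta_k^2\,\ell_k\ell_{k+1}\to\infty,\label{eq:a}\\
\frac1{d_k}\Big(\int_{\Delta_k}p\,dx+\frac1{\beta_{k-1}}+\frac1{\beta_k}\Big)\to0,\label{eq:b}\\
\sup_{t\in\R}\Big|\int_{\Delta_k}p(x)\varphi(x-t)\,dx\Big|\to0\quad\text{for every }\varphi\in C_c(\R).\label{eq:c}
\end{gather}
\end{itemize}
\end{theorem}

The two assertions of \cite[Theorem 1.3]{KM} follow from the cases $p=0$ and $q=0$ of the implication (iv)$\Rightarrow$(i). For $p=0$ the theorem says that \emph{the exact replacement of \eqref{eq:KMb} is}
\begin{equation}\label{eq:exact}
\beta_k^2\,\ell_k\ell_{k+1}\to\infty\qquad\text{and}\qquad\frac1{d_k}\Big(\frac1{\beta_{k-1}}+\frac1{\beta_k}\Big)\to0 .
\end{equation}
If $d^*<\infty$ and the intensities have one sign, \eqref{eq:exact} is the same as \eqref{eq:KMb}, which is therefore necessary in that case. In general, neighbouring intensities can compensate each other or the potential, and \eqref{eq:exact} may hold while the left-hand side of \eqref{eq:KMb} tends to zero (Example \ref{ex:1}). The quantity in \eqref{eq:b} is the one that has to tend to $+\infty$ in the Molchanov type theorem \cite[Theorem 1.2(i)]{KM}.

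Equality of the essential spectra for one fixed potential is weaker than (iii), and the remaining sections are devoted to it. If $d_k\to0$, then $\se(\rH^N_X)=\{0\}$, and one has to decide when the spectrum accumulates only at $0$ and $\infty$. For a kernel $K(x,y)$, $x>y$, and a compact interval $I$ put
\begin{gather*}
c_n(I)=\int_{\{y_1<\dots<y_n\}\cap I^n}K(y_2,y_1)\cdots K(y_n,y_{n-1})\,K(y_n,y_1)\,dy_1\cdots dy_n,\quad n\ge2,\\
\Phi(I)=c_3(I)^2-2c_2(I)c_4(I).
\end{gather*}
We write $I_j\to\infty$ if the left endpoints of the intervals $I_j$ tend to infinity, and consider the condition
\begin{equation}\label{eq:Z}
\Phi(I_j)\to0\quad\text{whenever}\quad I_j\to\infty\ \text{ and }\ \sup_jc_2(I_j)<\infty .
\end{equation}
The \emph{Cauchy kernel} of $\rH_{X,\beta,q}$ is defined for $y\notin X$ as the solution $K(\cdot,y)\in\gD$ of $\tau_qu=0$ with $u(y)=0$, $u'(y)=1$. For $q=0$ it equals
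\begin{equation}\label{eq:nu}
K(x,y)=x-y+\nu(x)-\nu(y),\qquad \nu(x):=\sum_{x_k<x}\beta_k .
\end{equation}
In Section \ref{sec:one} we prove the following.

\begin{theorem}\label{th:one}
Let $X$, $\beta$ and $q\in L^1_{\rm loc}(\R_+)$ be such that $\rH_{X,\beta,q}$ is self-adjoint. Then $\se(\rH_{X,\beta,q})\subseteq\{0\}$ if and only if the Cauchy kernel satisfies \eqref{eq:Z}.
\end{theorem}

Self-adjointness is no real restriction, since otherwise all self-adjoint extensions have discrete spectrum. Criteria for the essential spectrum to be \emph{empty} are known for canonical systems \cite{RW} (see also \cite{RS}) and for $\delta'$-interactions with $q=0$ \cite{EK}. For bounded Jacobi matrices, finite essential spectra were characterized by M.\,G.~Krein \cite{AK}. Together with \cite{EK}, Theorem \ref{th:one} gives a criterion for \eqref{eq:KM2} in terms of $X$ and $\beta$ when $d_k\to0$ (Corollary \ref{cor:one}).

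Section \ref{sec:h} treats $h$-stability for intensities of arbitrary sign. Put
\[
\osc(I)=\min_{c\in\R}\|\nu-c\|_{L^2(I)} .
\]
Let $\cL$ be the set of all $a\in(0,\infty)$ for which there are $t_j\to\infty$ such that, for every $\eps\in(0,a/2)$,
\begin{equation}\label{eq:plateau}
\begin{gathered}
\osc(t_j+[\eps,a-\eps])\to0,\\
\osc(t_j+[-\eps,\eps])\to\infty,\qquad\osc(t_j+[a-\eps,a+\eps])\to\infty .
\end{gathered}
\end{equation}
Thus $\cL$ records the lengths of the asymptotic plateaus of $\nu$. For $S\subset(0,\infty)$ set
\[
\Sigma(S)=\{0\}\cup\{\pi^2n^2/a^2:\ a\in S,\ n\in\N\}.
\]
If $d^*<\infty$, then $\se(\rH^N_X)=\Sigma(\cD)$, where $\cD$ is the set of positive subsequential limits of $\{d_k\}$ (see \cite[\S4.2]{KM}).

\begin{theorem}\label{th:h}
Let $X$ and $\beta$ be arbitrary and let $q$ have vanishing means. The following statements are equivalent.
\begin{itemize}
\item[(i)] There is $\Lambda>0$ such that $\se(\rH_{X,h\beta,q})\cap(-\Lambda,\Lambda)\subseteq\{0\}$ for all $h>0$.
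\item[(ii)] The kernel $\nu(x)-\nu(y)$ satisfies \eqref{eq:Z}, and for some $L>0$
\begin{equation}\label{eq:L}
\osc([t,t+L])\to\infty\quad\text{as}\quad t\to\infty .
\end{equation}
\end{itemize}
In this case $\se(\rH_{X,h\beta,q})=\Sigma(\cL)$ for all real $h\ne0$.

In particular, if $d^*<\infty$, then $\se(\rH_{X,h\beta,q})=\se(\rH^N_X)$ for all $h>0$ if and only if {\rm(ii)} holds and $\Sigma(\cL)=\Sigma(\cD)$.
\end{theorem}

Finally, if $\limsup d_k<\liminf(d_k+d_{k+1})$, as in the Kronig--Penney model, then the single equality \eqref{eq:KM2} is equivalent to $|\beta_k|\to\infty$ (Proposition \ref{prop:KP}). We do not obtain a criterion for this single equality outside that case and the case $d_k\to0$. The Appendix contains three abstract facts used in the proofs.

\medskip
\textbf{Notation:} $\|f\|_I$ is the norm in $L^2(I)$, and $\chi_I$ is the indicator function of $I$. The end pieces of $\Delta_k$ are
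\[
L_k=[x_{k-1},x_{k-1}+\ell_k],\qquad R_k=[x_k-\ell_k,x_k].
\]
We put $b_0=0$, and $b_k=1/\beta_k$ if $\beta_k\ne0$. The letters $c$, $C$ without indices denote constants which may change from line to line.

\section{Preliminaries}\label{sec:pre}

\subsection{The Hamiltonian $\rH_{X,\beta,q}$}

By solutions of $\tau_qu=\lambda u$ we always mean solutions in $\gD$. The domain of $\rH_{X,\beta,q}$ is contained in $\gD$, and Weyl's alternative holds (see \cite{BSW}, \cite[\S3]{EKMT}). Namely, either $\rH_{X,\beta,q}$ is self-adjoint and for every $\lambda$ some solution is not in $L^2(\R_+)$, or it is not self-adjoint and all solutions are in $L^2(\R_+)$.

A \emph{normalized pair at energy} $\lambda\in\R$ is a column $\xi=(u_1,u_2)^T$ of real solutions with $u_1u_2'-u_1'u_2=1$. It is unique up to a constant matrix of determinant one. Let
\[
\sJ=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad K_\lambda(x,y)=\xi(x)^T\sJ\xi(y),\qquad\Omega(I)=\int_I\xi\xi^Tdx .
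\]
Then $K_0$ is the Cauchy kernel, and
\[
\omega_\lambda(I):=\det\Omega(I)=\iint_{\{y<x\}\cap I^2}K_\lambda(x,y)^2\,dx\,dy>0
\]
does not depend on the pair. In particular, $\omega_0=c_2$. By variation of constants, $f\in\gD$ satisfies $(\tau_q-\lambda)f=g$ if and only if
\begin{equation}\label{eq:voc}
f=\xi^Tw,\qquad f'=(\xi')^Tw,\qquad \sJ w'=\xi g
\end{equation}
with a locally absolutely continuous vector function $w$ on $\R_+$.

\begin{lemma}\label{lem:cut}
Let $\lambda\in\R$ and let $I\subset\R_+$ be a compact interval.
\begin{itemize}
\item[(i)] If $f\in\gD$ and $f=f'=0$ at a point of $I$, then $\|f\|_I\le\omega_\lambda(I)^{1/2}\|(\tau_q-\lambda)f\|_I$.
\item[(ii)] For each solution $v$ of $\tau_qv=\lambda v$ there is $f\in\gD$ which equals $0$ to the left of $I$, equals $v$ to the right of $I$, and satisfies $\|(\tau_q-\lambda)f\|=\omega_\lambda(I)^{-1/2}\|v\|_I$.
\end{itemize}
\end{lemma}

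\begin{proof}
(i) If $a$ is that point, then $f(x)=-\int_a^xK_\lambda(x,y)g(y)\,dy$ by \eqref{eq:voc}. The Hilbert--Schmidt norm of this operator in $L^2(I)$ is at most $\omega_\lambda(I)^{1/2}$.

(ii) Let $v=\xi^Te$, $\Omega=\Omega(I)$, and $g=\chi_I\,\xi^T\Omega^{-1}\sJ e$. The function $w$ in \eqref{eq:voc} increases by $-\sJ\int\xi g\,dx=e$ across $I$. Since $\sJ^T\Omega^{-1}\sJ=\Omega/\det\Omega$, we have $\|g\|^2=\|v\|_I^2/\det\Omega$.
\end{proof}

Replacing $f$ by $v-f$ in (ii), we can cut $v$ off on the right at the same cost.

\subsection{Potentials with bounded means}

\begin{lemma}\label{lem:loc}
Let $J$ be a compact interval of length $\ell\le1$ and let $\int_J|p|\,dx\le M\ell$. If $f\in W^{2,1}(J)$ and $g=\tau_pf\in L^2(J)$, then for all $x,y\in J$
\begin{align}
\ell^{1/2}|f(x)|+\ell^{3/2}|f'(x)|&\le C(\|f\|_J+\|g\|_J),\label{eq:E1}\\
\|f\|_J&\le C(\ell^{1/2}|f(x)|+|f'(x)|+\|g\|_J),\label{eq:E2}\\
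|f'(x)-f'(y)|&\le C\ell^{1/2}(\|f\|_J+\|g\|_J),\label{eq:E3}
\end{align}
where $C$ depends only on $M$.
\end{lemma}

\begin{proof}
Let first $\ell=1$. Then \eqref{eq:E2} follows from Gronwall's inequality. Further,
\[
\|f'\|_\infty\le C\|f\|_J+M\|f\|_\infty+\|g\|_J,\qquad\|f\|_\infty\le\delta\|f'\|_\infty+\delta^{-1/2}\|f\|_J
\]
for $0<\delta\le1$, and $\delta=1/(2M+2)$ gives \eqref{eq:E1}. For $J=[a,a+\ell]$ apply these estimates to $\ell^{1/2}f(a+\ell s)$, $0\le s\le1$. The rescaled potential has $L^1$-norm at most $M$, and the right-hand side has norm $\ell^2\|g\|_J$. Finally, \eqref{eq:E3} follows from \eqref{eq:E1} and $\int_J|f''|\,dx\le M\ell\|f\|_\infty+\ell^{1/2}\|g\|_J$.
\end{proof}

\begin{proposition}\label{prop:sa}
Let $X$ and $\beta$ be arbitrary. If $p$ has bounded means, then $\rH_{X,\beta,p}$ is self-adjoint. If $p$ has vanishing means, then $\rH_{X,\beta,p}$ and $\rH_{X,\beta}$ are resolvent comparable.
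\end{proposition}

\begin{proof}
Cover $\Delta_k$ by subintervals of length $\ell_k$ with multiplicity at most two. By \eqref{eq:E1}, for $v=p$ and for $v=0$,
\begin{equation}\label{eq:pf}
\int_{\Delta_k}|p||f|^2dx\le Cm_k(p)\big(\|f\|^2_{\Delta_k}+\|\tau_vf\|^2_{\Delta_k}\big).
\end{equation}
If $\rH_{X,\beta,p}$ were not self-adjoint, a normalized pair at energy $0$ would thus satisfy $\int(1+|p|)|\xi|^2dx<\infty$. The constant $1$ belongs to $\gD$, and \eqref{eq:voc} gives $1=\xi^Tw$ with $\sJ w'=p\,\xi\xi^Tw$. Hence $w$ would be bounded and $1\in L^2(\R_+)$, which is absurd.

By \eqref{eq:pf}, the identity
\[
(\rH_{X,\beta,p}f,g)-(f,\rH_{X,\beta}g)=\int_0^\infty pf\bar g\,dx
\]
extends from compactly supported functions to the full domains. The integral over each $\Delta_k$ is a compact form with respect to the graph norms, by \eqref{eq:E1} and the Arzel\`a--Ascoli theorem. If $m_k(p)\to0$, then \eqref{eq:pf} shows that the whole integral is a compact form. For $f=(\rH_{X,\beta,p}-i)^{-1}f_0$ and $g=(\rH_{X,\beta}+i)^{-1}g_0$, the left-hand side is the form of the resolvent difference at $f_0,g_0$.
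\end{proof}

\section{Stability of the essential spectrum}\label{sec:stab}

In this section we prove Theorem \ref{th:main}. The implication (i)$\Rightarrow$(ii) is trivial, and (ii)$\Rightarrow$(iii) follows from Proposition \ref{prop:sa} and Lemma \ref{lem:bdd}. It remains to prove (iv)$\Rightarrow$(i) and (iii)$\Rightarrow$(iv). When $\beta_{k-1}\beta_k\neq0$ we use the measure
\[
\mu_k=p\chi_{\Delta_k}dx+b_{k-1}\delta_{x_{k-1}}+b_k\delta_{x_k}.
\]
In integrals with respect to $\mu_k$, boundary values are taken from inside $\Delta_k$. Condition \eqref{eq:b} reads $\mu_k(\Delta_k)=o(d_k)$. We also use the function $T(x)=\max\{1-|x|,0\}$, whose integer translates sum to one.

\subsection{Sufficient conditions}

As in \cite{KM}, we regard the interactions as a form perturbation of $\rH^N_{X,q}$. To keep the cancellations, we group the diagonal terms by the intervals $\Delta_k$.

\begin{proof}[Proof of Theorem \ref{th:main}, {\rm(iv)$\Rightarrow$(i)}]
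By \eqref{eq:a}, only finitely many $\beta_k$ vanish. Changing finitely many intensities does not affect Weyl's alternative and is a finite rank perturbation of the resolvent. So we may assume that all $\beta_k\ne0$. On $\mathcal W=\bigoplus_kW^{1,2}(\Delta_k)$ consider the form
\begin{equation}\label{eq:s}
\mathfrak s[f]=\sum_k\int|f|^2d\mu_k-2\sum_kb_k\operatorname{Re}\big(f(x_k+)\overline{f(x_k-)}\big).
\end{equation}
For compactly supported $f$ it equals $\int p|f|^2dx+\sum_kb_k|f(x_k+)-f(x_k-)|^2$. We claim that $\mathfrak s$ is compact on $\mathcal W$. Each term of \eqref{eq:s} is compact and involves one interval $\Delta_k$ or two adjacent ones. It therefore suffices to show that the norms of the terms tend to zero. For the second sum this follows from \eqref{eq:a} and
\begin{equation}\label{eq:sob}
\sup_{\Delta_k}|f|^2\le2\ell_k^{-1}\|f\|^2_{W^{1,2}(\Delta_k)} .
\end{equation}

For the first sum, let $\|f\|_{W^{1,2}(\Delta_k)}\le1$ and note that $b_k\to0$. It is enough to consider subsequences with $d_k\to0$ and subsequences with $\inf d_k>0$. In the first case we use \eqref{eq:sob} and the fact that $|f|^2$ varies by at most $1$ on $\Delta_k$:
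\[
\Big|\int|f|^2d\mu_k\Big|\le\frac{2|\mu_k(\Delta_k)|}{d_k}+m_k(p)d_k+|b_{k-1}|+|b_k|\to0 .
\]
In the second case the point masses contribute $O(|b_{k-1}|+|b_k|)$. Extend $f|_{\Delta_k}$ continuously to $\R$ by constants and write
\[
\int_{\Delta_k}p|f|^2dx=\sum_n\int_{\Delta_k}p(x)\varphi_n(x-n)\,dx,\qquad\varphi_n=T\,|f(\cdot+n)|^2,
\]
where $n$ runs over the integers with $\dist(n,\Delta_k)<1$. We have
\[
\sum_n\|\varphi_n\|_{W^{1,2}(-1,1)}\le C\sum_n\|f\|^2_{W^{1,2}(\Delta_k\cap[n-2,n+2])}\le C .
\]
The functionals in \eqref{eq:c} are uniformly bounded on $C[-1,1]$, and the unit ball of $W^{1,2}_0(-1,1)$ is precompact there. Hence the convergence in \eqref{eq:c} is uniform on this ball, and $\int_{\Delta_k}p|f|^2dx\to0$ uniformly in $f$. This proves the claim.

Let $q$ be admissible. By \eqref{eq:adm}, $\rH^N_{X,q}$ is lower semibounded and the domain of its form $\mathfrak t$ is continuously embedded in $\mathcal W$. So $\mathfrak s$ is compact on $\dom(\mathfrak t)$. By Lemma \ref{lem:bir}, the form $\mathfrak t+\mathfrak s$ defines a lower semibounded self-adjoint operator $A$ which is resolvent comparable with $\rH^N_{X,q}$. Compactly supported functions are dense in $\dom(\mathfrak t)$, and integration by parts shows that $A$ extends $\rH^0_{X,\beta,p+q}$. Thus $\rH_{X,\beta,p+q}$ is lower semibounded. Every lower semibounded operator of this class is self-adjoint \cite[Theorem 1.1]{KM}, whence $A=\rH_{X,\beta,p+q}$.
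\end{proof}

\subsection{Approximate ground states}

In the converse direction no quadratic form is available, because we do not know that $\rH_{X,\beta,p}$ is semibounded. Instead we probe the operator with small potentials. This will show that ground states of the Neumann operators have counterparts in $\gD$.

Fix a nonnegative $\zeta\in C_c^\infty(-1,1)$ with integral one. Given points $t_k\in\Delta_k$, define $\rho_k\in C^\infty(\R)$ by
\[
\rho_k(t_k)=0,\qquad\rho_k'=\zeta*\big(\sgn(\cdot-t_k)\,\chi_{[x_{k-1}+2,\,x_k-2]}\big),
\]
so that $\rho_k=0$ if $d_k\le4$. The derivatives of $\rho_k$ of each order $\ge1$ are bounded uniformly in $k$, the function $\rho_k'$ vanishes on $L_k\cup R_k$, and $|\rho_k(x)-|x-t_k||\le C$ on $\Delta_k$. Put
\[
\phi_k=e^{-\rho_k}/\|e^{-\rho_k}\|_{\Delta_k},\qquad q_0=\phi_k''/\phi_k\quad\text{on }\Delta_k .
\]
Then $q_0$ is bounded and vanishes on all $L_k\cup R_k$. The positive function $\phi_k$ is the ground state of $\rH^N_{q_0,k}$, so $\rH^N_{X,q_0}\ge0$. Moreover,
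\begin{equation}\label{eq:phi}
c\,\ell_k^{-1/2}e^{-|x-t_k|}\le\phi_k(x)\le C\ell_k^{-1/2}e^{-|x-t_k|},\qquad x\in\Delta_k,
\end{equation}
with $c>0$. Let $\widetilde\Delta_k=[x_{k-3},x_{k+2}]$ for $k\ge3$.

\begin{lemma}\label{lem:modes}
Assume statement {\rm(iii)} of Theorem \ref{th:main}. For any points $t_k\in\Delta_k$ and any intervals $J_k\subset\Delta_k$ there are $f_k\in\gD$ such that $\|f_k\|_{\Delta_k}=1$ and
\[
\|f_k\|_{\widetilde\Delta_k\setminus\Delta_k}+\|\tau_{p+q_0}f_k\|_{\widetilde\Delta_k}\to0,\qquad\|f_k\|^2_{J_k}\ge\|\phi_k\|^2_{J_k}-o(1).
\]
\end{lemma}

\begin{proof}
Let $a_k=\|\phi_k\|^2_{J_k}$ and $0<\eps<1/5$. Define
\[
F_k[f]=\eps^{-1}\big(\|f\|^2_{\widetilde\Delta_k\setminus\Delta_k}+\|\tau_{p+q_0}f\|^2_{\widetilde\Delta_k}\big)+a_k\|f\|^2_{\Delta_k}-\|f\|^2_{J_k},
\]
and call $k$ good if $F_k[f]<5\eps\|f\|^2_{\Delta_k}$ for some $f\in\gD$. Such an $f$ is not zero on $\Delta_k$. After normalization on $\Delta_k$ it satisfies
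\[
\|f\|^2_{\widetilde\Delta_k\setminus\Delta_k}+\|\tau_{p+q_0}f\|^2_{\widetilde\Delta_k}\le2\eps,\qquad\|f\|^2_{J_k}\ge a_k-5\eps .
\]
So it suffices to prove that, for each $\eps$, all large $k$ are good. For this we show that every infinite set $S$ of indices $k\ge3$ with mutual distances at least $5$ contains a good index.

Let $G=\R_+\setminus\bigcup_{k\in S}\Delta_k$. Define $w=0$ on $G$ and
\[
w=\eps+\eps^2(\chi_{J_k}-a_k)\quad\text{on }\Delta_k,\quad k\in S .
\]
Then $0\le w\le2\eps$ and $\int_{\Delta_k}w\phi_k^2\,dx=\eps$ for $k\in S$. For these $k$ the lowest eigenvalue of $\rH^N_{q_0-w,k}$ lies in $[-2\eps,-\eps]$. Hence this segment contains a point $\lambda\in\se(\rH^N_{X,q_0-w})$.

Put $A=\rH_{X,\beta,p+q_0}$. By (iii), $\lambda\in\se(A-w)$ and $\se(A)\subset[0,\infty)$. Take unit vectors $g_n\in\dom(A)$ tending weakly to zero, with $\|(A-w-\lambda)g_n\|\to0$. Then $\|Ag_n\|\le2\eps+o(1)$. By Lemma \ref{lem:ess},
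\[
-o(1)\le(Ag_n,g_n)=\lambda+(wg_n,g_n)+o(1)\le-\eps\|g_n\|^2_G+\eps^2s_n+o(1),
\]
where $s_n=\sum_{k\in S}(\|g_n\|^2_{J_k}-a_k\|g_n\|^2_{\Delta_k})\le1$. Thus $\|g_n\|_G^2\le\eps s_n+o(1)$. The intervals $\widetilde\Delta_k$, $k\in S$, do not overlap, and we obtain
\[
\sum_{k\in S}F_k[g_n]\le4\eps+o(1),\qquad\sum_{k\in S}\|g_n\|^2_{\Delta_k}\ge1-\eps-o(1).
\]
Since $4\eps<5\eps(1-\eps)$, some $k\in S$ is good.
\end{proof}

\subsection{Necessary conditions}

\begin{proof}[Proof of Theorem \ref{th:main}, {\rm(iii)$\Rightarrow$(iv)}]
Apply Lemma \ref{lem:modes} once with $t_k=x_{k-1}$, $J_k=L_k$, and once with $t_k=x_k$, $J_k=R_k$. In both cases $\|\phi_k\|_{J_k}\ge c>0$ by \eqref{eq:phi}. After renormalization we get functions $f^L_k,f^R_k\in\gD$ which have norm one on $L_k$ and $R_k$, respectively, and norm $o(1)$ on $\widetilde\Delta_k\setminus\Delta_k$. Both potentials $q_0$ vanish on the end pieces, so $\tau_pf^L_k$ and $\tau_pf^R_k$ have norm $o(1)$ on $L_i\cup R_i$ for $|i-k|\le2$.

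If $d_k\le1$, then $\Delta_k=L_k=R_k$, and we put $U_k=R_{k-1}\cup\Delta_k\cup L_{k+1}$. The functions $f^R_{k-1}$, $f^L_k$, $f^L_{k+1}$ are asymptotically orthonormal in $L^2(U_k)$. Hence, for large $k$, their span contains a function $f$ with
\begin{equation}\label{eq:three}
\|f\|_{U_k}=1,\qquad\|\tau_pf\|_{U_k}=o(1),
\end{equation}
which satisfies any two prescribed homogeneous linear conditions. The rest of the proof has three steps.

\emph{Step 1: condition \eqref{eq:a}.} We claim that there are $f\in\gD$, depending on $k$, with
\begin{equation}\label{eq:claim}
\|f\|_{R_{k-1}}\to1,\quad\|\tau_pf\|_{R_{k-1}}\to0,\quad f(x_{k-1}+)\to0,\quad f'(x_{k-1})=o(\ell_k^{1/2}).
\end{equation}
If $d_k>1$, take $f=f^R_{k-1}$ and apply \eqref{eq:E1} on $L_k$. If $d_k\le1$, take $f$ as in \eqref{eq:three} with $f(x_k-)=f'(x_k)=0$. Then also $f(x_k+)=0$, and \eqref{eq:E2} shows that $f$ has norm $o(1)$ on $\Delta_k\cup L_{k+1}$. By \eqref{eq:E3}, $f'=o(\ell_k^{1/2})$ uniformly on $\Delta_k$, and \eqref{eq:claim} follows.

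Now \eqref{eq:E2} on $R_{k-1}$ gives $|f(x_{k-1}-)|\ge c\,\ell_{k-1}^{-1/2}$ with $c>0$ for large $k$. By \eqref{eq:bc},
\[
|\beta_{k-1}|\,|f'(x_{k-1})|\ge\tfrac c2\,\ell_{k-1}^{-1/2}.
\]
Together with the last relation in \eqref{eq:claim} this proves \eqref{eq:a}.

\emph{Step 2: condition \eqref{eq:c}.} Suppose that it fails. Since $p$ has bounded means, there are a subsequence of indices with $\inf d_k>0$ and points $t_k\in\Delta_k$ such that the measures $(p\chi_{\Delta_k})(x+t_k)\,dx$ converge vaguely to a measure $\mu\ne0$. We may assume that the intervals $\Delta_k-t_k$ converge to a closed, possibly unbounded interval $\Delta$ of positive length, and that $\phi_k(\cdot+t_k)\to\phi$ in $C^2_{\rm loc}(\R)$. Then $\mu$ is supported in $\Delta$, and $\phi'$ vanishes at the finite endpoints of $\Delta$. By \eqref{eq:phi}, $\phi>0$ on $\Delta$ and $\|\phi\|_\Delta=1$.

Fix a compact interval $J$ in the interior of $\Delta$, and take $f_k$ from Lemma \ref{lem:modes} with $J_k=J+t_k$ for large $k$ in the subsequence. By \eqref{eq:E1}, $f_k$ and $f_k'$ are uniformly bounded on $\Delta_k$, and $f_k(x_k+)=o(\ell_{k+1}^{-1/2})$. Therefore \eqref{eq:a} and \eqref{eq:bc} give $f_k'(x_k)\to0$. In the same way $f_k'(x_{k-1})\to0$. Extend $f_k|_{\Delta_k}$ continuously by constants and translate it by $-t_k$. A subsequence converges locally uniformly to a Lipschitz function $f$, and the derivatives converge weakly-$*$. We get $\|f\|_\Delta\le1$ and $\|f\|_J\ge\|\phi\|_J$. Integration by parts over $\Delta_k$ yields in the limit
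\begin{equation}\label{eq:weak}
\int_\Delta\Big(f'\psi'+\frac{\phi''}{\phi}f\psi\Big)dx+\int f\psi\,d\mu=0
\end{equation}
for all compactly supported Lipschitz functions $\psi$ on $\R$.

Let $f,g\in L^2(\Delta)$ be two Lipschitz solutions of \eqref{eq:weak}. Testing the equation for $f$ with $g\psi$ and that for $g$ with $f\psi$, we see that $(f'g-fg')\chi_\Delta$ is constant on $\R$. It is square integrable, hence zero. By uniqueness for the Cauchy problem with a measure potential \cite[\S3]{ET}, $f$ and $g$ are linearly dependent on $\Delta$. So all these solutions are multiples of one real function $u$ with $\|u\|_\Delta=1$.

It follows that $\|u\|_J\ge\|\phi\|_J$ for every $J$, that is, $|u|\ge\phi$ on $\Delta$. The norms are equal, so $u=\pm\phi$. For $f=\phi$ the first integral in \eqref{eq:weak} vanishes. Hence $\phi\,d\mu=0$, a contradiction.

\emph{Step 3: condition \eqref{eq:b}.} We have
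\[
\Big|\int_{\Delta_k}p\,dx\Big|\le(d_k+3)\sup_t\Big|\int_{\Delta_k}p(x)T(x-t)\,dx\Big| .
\]
So along subsequences with $\inf d_k>0$, \eqref{eq:b} follows from \eqref{eq:a} and \eqref{eq:c}.

Consider a subsequence with $d_k\to0$. Take $f$ as in \eqref{eq:three} with $f(x_{k-1}-)=f(x_k+)=0$. By \eqref{eq:E1}, $f=O(d_k^{-1/2})$ on $\Delta_k$, and then by \eqref{eq:a}
\[
f'(x_{k-1})=b_{k-1}f(x_{k-1}+)\to0,\qquad f'(x_k)=-b_kf(x_k-)\to0 .
\]
By \eqref{eq:E2}, $f$ has norm $o(1)$ on $R_{k-1}\cup L_{k+1}$, so $\|f\|_{\Delta_k}\to1$. By \eqref{eq:E3}, $f'=o(1)$ on $\Delta_k$. Thus $f=\gamma_k+o(d_k)$ on $\Delta_k$, where $\gamma_k$ is a constant with $d_k|\gamma_k|^2\to1$. Finally,
\[
o(d_k^{1/2})=\int_{\Delta_k}\tau_pf\,dx=\int f\,d\mu_k=\gamma_k\,\mu_k(\Delta_k)+o(d_k),
\]
which gives $\mu_k(\Delta_k)=o(d_k)$.
\end{proof}

\begin{example}\label{ex:1}
Let $d_{2k-1}=1$ and $d_{2k}=k^{-4}$.

(i) For $\beta_{2k-1}=-\beta_{2k}=k^3$, condition \eqref{eq:exact} holds. Hence $\rH_{X,\beta,q}$ is lower semibounded and $\se(\rH_{X,\beta,q})=\se(\rH^N_{X,q})$ for every admissible $q$. However, $|\beta_k|\min\{d_k,d_{k+1}\}\to0$.

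(ii) For $\beta_{2k-1}=\beta_{2k}=k^4$, condition \eqref{eq:exact} fails, so the essential spectra differ for some bounded $q$. Stability is restored by the potential $p=-2\sum_k\chi_{\Delta_{2k}}$, for which \eqref{eq:a}--\eqref{eq:c} hold.
\end{example}

\section{Operators with one-point essential spectrum}\label{sec:one}

\subsection{Two lemmas}

The first lemma explains the meaning of $\Phi$. Let $I=[a,b]$, let $\xi\in L^2(I;\R^2)$ be arbitrary, and let $K(x,y)=\xi(x)^T\sJ\xi(y)$. Denote by $\Pi$ the orthogonal projection in $L^2(I)$ onto the span of the two components of $\xi$, and put
\[
(Vg)(x)=-\int_a^xK(x,y)g(y)\,dy,\qquad B_I=(1-\Pi)V(1-\Pi).
\]
The operator $V-V^*$ has kernel $-K$ on all of $I^2$, so $(1-\Pi)(V-V^*)=0$ and $B_I$ is self-adjoint.

\begin{lemma}\label{lem:trace}
We have $\Phi(I)=c_2(I)^2\tr B_I^2$, and for every $N\in\N$
\begin{equation}\label{eq:PhiB}
\|B_I\|^6\le\Phi(I)\le c_2(I)^2\big(2N\|B_I\|^2+c_2(I)/N\big).
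\end{equation}
In particular, if $c_2(I_j)$ is bounded, then $\Phi(I_j)\to0$ if and only if $\|B_{I_j}\|\to0$.
\end{lemma}

\begin{proof}
We may assume that $c_2=\det\Omega>0$, where $\Omega=\int_I\xi\xi^Tdx$, since otherwise $K=0$. Define $E:\mathbb C^2\to L^2(I)$ by $Ee=\xi^Te$. Then $\Omega=E^*E$ and $\Pi=E\Omega^{-1}E^*$. Let $Y$ be the value at $b$ of the matrix solution of $\sJ w'=z\xi\xi^Tw$, $w(a)=1$. Then $\det Y=1$, and iteration gives
\[
Y=1-\sum_{n\ge1}z^n\sJ E^*V^{n-1}E,\qquad\tr Y=2-\sum_{n\ge2}(-z)^nc_n .
\]
With $M_n=\Omega^{-1}E^*V^nE$ we obtain
\[
c_2z^2-c_3z^3+c_4z^4-\dots=\det(Y-1)=c_2z^2\det(1+zM_1+z^2M_2+\dots).
\]
Hence $c_3=-c_2\tr M_1$ and $c_4=c_2(\tr M_2+\det M_1)$. Since $V$ is a Volterra operator, $\tr V^2=0$, and therefore
\[
\Phi/c_2^2=\tr M_1^2-2\tr M_2=\tr(\Pi V)^2-2\tr(\Pi V^2)+\tr V^2=\tr B_I^2 .
\]
As $\|B_I\|^2\le\|V\|^2\le c_2$, the first inequality in \eqref{eq:PhiB} follows.

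For the second, multiply $\xi$ by a matrix of determinant one so that $\Omega=\sqrt{c_2}\cdot1$. Split $I$ into $N$ intervals $I^i$ with equal values of $\int_{I^i}|\xi|^2dx$. Then $c_2(I^i)\le c_2/N^2$. The block diagonal part of $V$ thus has squared Hilbert--Schmidt norm at most $c_2/N$, and the remaining part has rank at most $2N$. So the singular values of $B_I$ satisfy $\sum_{n>2N}s_n(B_I)^2\le c_2/N$.
\end{proof}

Let now $\xi$ be a normalized pair at energy $0$, $\rH=\rH_{X,\beta,q}$, and $I\subset(0,\infty)$. By \eqref{eq:voc}, the functions $f\in\dom(\rH)$ supported in $I$ are exactly the functions $Vg$ with $\Pi g=0$, and $\rH f=g$. Consequently,
\begin{equation}\label{eq:Bnorm}
\|f\|\le c_2(I)^{1/2}\|\rH f\|,\qquad\|B_I\|=\sup_{f\ne0}\frac{|(\rH f,f)|}{\|\rH f\|^2},
\end{equation}
where $f$ runs over these functions.

The second lemma confines singular sequences to intervals with bounded $c_2$. Its proof is an argument of Shnol type (cf.\ \cite{Gl}). Partitions into intervals of equal Gram determinant are known from the theory of canonical systems, see \cite{LRW}.

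\begin{lemma}\label{lem:local}
Let $\rH=\rH_{X,\beta,q}$ be self-adjoint, $\lambda\in\se(\rH)$ and $\eps>0$. Then there are intervals $I_j\to\infty$ with $\sup_jc_2(I_j)<\infty$ and unit vectors $f_j\in\dom(\rH)$ supported in $I_j$ such that $\|(\rH-\lambda)f_j\|\le\eps$.
\end{lemma}

\begin{proof}
Write $\omega=\omega_\lambda$. By Weyl's alternative, $\omega([t,s])\to\infty$ as $s\to\infty$ for each $t$. By Minkowski's determinant inequality, $\omega^{1/2}$ is superadditive. Hence $\R_+$ splits into consecutive intervals $J_1,J_2,\dots$ with $\omega(J_m)=1$, and an interval $I$ contains at most $\omega(I)^{1/2}$ of them.

Fix $R>1$ and $t>0$, and choose $s$ with $\omega([t,s])\ge R$. By Glazman's splitting principle \cite{Gl}, there is a nonzero $f\in\dom(\rH)$ vanishing on $[0,s]$ such that $g=(\rH-\lambda)f$ satisfies $R\|g\|\le\|f\|$. Then
\[
\sum_m\sum_i\frac{\|f\|^2_{J_i}+R^2\|g\|^2_{J_i}}{(1+|i-m|)^{3/2}}\le C\sum_m\|f\|^2_{J_m}.
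\]
Here and below in this proof, $C$ is an absolute constant. So for some $m$ with $\|f\|_{J_m}\ne0$ the inner sum is at most $C\|f\|^2_{J_m}$. Normalize $f$ by $\|f\|_{J_m}=1$. An interval $I\supset J_m$ is covered by the $J_i$ with $|i-m|\le\omega(I)^{1/2}$. Therefore
\begin{equation}\label{eq:growth}
\|f\|_I+R\|g\|_I\le C\omega(I)^{3/8},\qquad I\supset J_m .
\end{equation}

Let $J_m=[a,b]$. Since $b>s$, there are intervals $I_-=[a',b]$ and $I_+=[a,b']$ with $\omega(I_\pm)=R$ and $a'\ge t$. Let $v$ be the solution of $\tau_qv=\lambda v$ with the same Cauchy data as $f$ at $a$. By Lemma \ref{lem:cut}(i) and \eqref{eq:growth}, $\|f-v\|_{I_\pm}\le CR^{-1/8}$. Thus
\[
\|v\|_{J_m}\ge1-CR^{-1/8},\qquad\|v\|_{I_\pm}\le CR^{3/8}.
\]
Let $f_\pm$ be given by Lemma \ref{lem:cut}(ii) for $v$ and $I_\pm$, so that $\|(\tau_q-\lambda)f_\pm\|\le CR^{-1/8}$. The function $u=f_--f_+$ belongs to $\dom(\rH)$ and is supported in $I=[a',b']$. The Cauchy data of $f_--v$ vanish at $b$, and those of $f_+$ vanish at $a$. Hence $\|u-v\|_{J_m}\le CR^{-1/8}$ by Lemma \ref{lem:cut}(i). If $R=R(\eps)$ is large, we get $u\neq0$ and $\|(\rH-\lambda)u\|\le\eps\|u\|$.

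It remains to bound $c_2(I)$ independently of $t$. Take a normalized pair $\eta$ at energy $\lambda$ with $\Omega(J_m)=1$. The matrices $\Omega(I_\pm)\ge1$ have determinant $R$, hence trace at most $R+1$. So $\int_I|\eta|^2dx\le2R$. By \eqref{eq:voc}, the normalized pair $\xi$ at energy $0$ with the same Cauchy data at $a'$ is $\xi^T=\eta^TW$, where $\sJ W'=-\lambda\eta\eta^TW$ and $W(a')=1$. Gronwall's inequality gives $\|W\|\le e^{2|\lambda|R}$ on $I$, and so $c_2(I)\le R^2e^{8|\lambda|R}$.
\end{proof}

\subsection{Proof of Theorem \ref{th:one}}

\begin{proof}[Proof of Theorem \ref{th:one}]
\emph{Necessity.} Let $\se(\rH)\subseteq\{0\}$, $I_j\to\infty$ and $\sup_jc_2(I_j)<\infty$. If $f_j\in\dom(\rH)$ is supported in $I_j$ and $\|\rH f_j\|=1$, then $\{f_j\}$ is bounded by \eqref{eq:Bnorm} and tends weakly to zero. Lemma \ref{lem:ess} with the polynomials $\pm t$ gives $(\rH f_j,f_j)\to0$. Hence $\|B_{I_j}\|\to0$, and $\Phi(I_j)\to0$ by Lemma \ref{lem:trace}.

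\emph{Sufficiency.} Let $\lambda\in\se(\rH)$ and $\eps>0$, and take $I_j$, $f_j$ from Lemma \ref{lem:local}. By \eqref{eq:Bnorm}, \eqref{eq:Z} and Lemma \ref{lem:trace},
\[
|\lambda|-\eps\le|(\rH f_j,f_j)|\le\|B_{I_j}\|(|\lambda|+\eps)^2\to0 .
\]
Since $\eps$ is arbitrary, $\lambda=0$.
\end{proof}

\begin{corollary}\label{cor:one}
Let $q$ have vanishing means. Then $\se(\rH_{X,\beta,q})=\{0\}$ if and only if the kernel \eqref{eq:nu} satisfies \eqref{eq:Z} and there is no $c\in\R$ with
\begin{equation}\label{eq:disc}
\lim_{x\to\infty}x\int_x^\infty|t+\nu(t)-c|^2dt=0 .
\end{equation}
If $d_k\to0$, these conditions are necessary and sufficient for \eqref{eq:KM2}.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:sa} we may take $q=0$. The spectrum of $\rH_{X,\beta}$ is discrete if and only if \eqref{eq:disc} holds for some $c$; see \cite[\S7]{EK}, or \cite[Theorem 1.1 and Remark 1.2]{RW}. Now apply Theorem \ref{th:one}.
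\end{proof}

\section{The problem of $h$-stability}\label{sec:h}

By Proposition \ref{prop:sa} we may assume that $q=0$ in all proofs of this section.

For a real function $P$ of locally bounded variation, let $c_2^P$, $\Phi^P$ and $B^P_I$ correspond to $\xi=(1,P)^T$, that is, to the kernel $P(x)-P(y)$. The operator $\rH_{X,h\beta}$ corresponds to $P=x+h\nu$. The functions with $\Pi g=0$ are $g=-u'$, where $u\in W^{1,2}_0(I)$ and $\int u\,dP=0$. For them $Vg$ is the primitive of $u\,dP$, and $(Vg,g)=\int|u|^2dP$. Thus
\begin{equation}\label{eq:BP}
\|B^P_I\|=\sup\Big\{\Big|\int|u|^2dP\Big|:\ u\in W^{1,2}_0(I),\ \|u'\|\le1,\ \int u\,dP=0\Big\}.
\end{equation}
We also have $c_2^\nu(I)=|I|\osc(I)^2$ and
\begin{equation}\label{eq:osc}
\osc(I)=\sup\Big\{\Big|\int u\,d\nu\Big|:\ u\in W^{1,2}_0(I),\ \|u'\|\le1\Big\}.
\end{equation}
Each $c_n$ is the trace of a product of $n$ Hilbert--Schmidt operators of norm $c_2^{1/2}$. Adding $\theta x$ to $P$ changes these operators by at most $|\theta||I|^2$ in the Hilbert--Schmidt norm. Hence, if $|I_j|$ and $c_2^P(I_j)$ are bounded, then $c_2^{P+\theta x}(I_j)$ is bounded, locally uniformly in $\theta\in\R$, and
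\begin{equation}\label{eq:cont}
|\Phi^{P+\theta x}(I_j)-\Phi^P(I_j)|\le C|\theta||I_j|^2,\qquad|\theta|\le1 .
\end{equation}

\subsection{Necessary conditions}

\begin{proof}[Proof of Theorem \ref{th:h}, {\rm(i)$\Rightarrow$(ii)}]
Let $I_j\to\infty$, with $|I_j|$ and $c_2^\nu(I_j)$ bounded. The polynomials $t^2\pm\Lambda t$ are nonnegative on $\se(\rH_{X,h\beta})$. By Lemma \ref{lem:ess} and \eqref{eq:Bnorm},
\begin{equation}\label{eq:gap}
\limsup_{j\to\infty}\|B^{x+h\nu}_{I_j}\|\le1/\Lambda,\qquad h>0 .
\end{equation}

Suppose that \eqref{eq:L} fails for a given $L$. Then we can take $|I_j|=L$. The span of the first three Dirichlet eigenfunctions on $I_j$ contains a function $u$ with $\|u'\|=1$ and $\int u\,dx=\int u\,d\nu=0$. By \eqref{eq:BP} and \eqref{eq:gap},
\[
\frac{L^2}{9\pi^2}\le\|u\|^2=2\int|u|^2d(x+\nu)-\int|u|^2d(x+2\nu)\le\frac3\Lambda+o(1).
\]
So \eqref{eq:L} holds as soon as $L^2>27\pi^2/\Lambda$.

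Now let $I_j\to\infty$ be any intervals with $c_2^\nu(I_j)$ bounded. By \eqref{eq:L} their lengths are bounded, so \eqref{eq:gap} applies. Since $B_I^{x+h\nu}=hB_I^{\nu+x/h}$, we obtain from \eqref{eq:PhiB} and \eqref{eq:cont}
\[
\limsup_{j\to\infty}\Phi^\nu(I_j)\le C\Big(\frac N{h^2}+\frac1N+\frac1h\Big),\qquad h\ge1,\ N\in\N .
\]
Letting $h=N\to\infty$ gives \eqref{eq:Z}.
\end{proof}

\subsection{Sufficient conditions}

Under condition (ii), bounded oscillation of $\nu$ forces a plateau.

\begin{lemma}\label{lem:flat}
Assume statement {\rm(ii)} of Theorem \ref{th:h}. If $I_j\to\infty$ and $\osc(I_j)$ is bounded, then
\begin{equation}\label{eq:flat}
\sup\Big\{\Big|\int|u|^2d\nu\Big|:\ u\in W^{1,2}_0(I_j),\ \|u'\|\le1\Big\}\to0 .
\end{equation}
Moreover, $\osc(I_j')\to0$ for any intervals $I_j'\subset I_j$ with $\inf_j\dist(I_j',\partial I_j)>0$.
\end{lemma}

\begin{proof}
Let $R>\sup_j\osc(I_j)$. By \eqref{eq:L} and continuity, for large $j$ there is an interval $J_j\supset I_j$ with $|J_j|\le L$ and $\osc(J_j)=R$. By \eqref{eq:osc} there is a real $v\in W^{1,2}_0(J_j)$ with $\int v\,d\nu=1$ and $\|v'\|=1/R$. Let $u$ be as in \eqref{eq:flat}, extended by zero, and put $m=\int u\,d\nu$. Then $|m|\le\osc(I_j)$. By \eqref{eq:BP}, \eqref{eq:Z} and Lemma \ref{lem:trace},
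\[
\Big|\int|u-mv|^2d\nu\Big|\le4\|B^\nu_{J_j}\|\to0 .
\]
Next, $|u|\le\sqrt L$ and $|v|\le\sqrt L/R$. Applying \eqref{eq:osc} to $uv$ on $I_j$ and to $v^2$ on $J_j$, we get
\[
\Big|\int uv\,d\nu\Big|\le\frac{2\sqrt L}R\osc(I_j),\qquad\Big|\int v^2d\nu\Big|\le\frac{2\sqrt L}R .
\]
So the upper limit of the supremum in \eqref{eq:flat} is $O(1/R)$, and \eqref{eq:flat} follows.

For the last assertion, take $\chi_j\in W^{1,2}_0(I_j)$ equal to $1$ on $I_j'$, with $\|\chi_j'\|$ bounded. By polarization, $\int u\,d\nu=\int u\chi_j\,d\nu\to0$ uniformly over $u\in W^{1,2}_0(I_j')$ with $\|u'\|\le1$. Now use \eqref{eq:osc}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:h}]
Assume (ii). By \eqref{eq:L}, $\cL\subset(0,L]$, and a diagonal argument shows that $\cL$ is closed in $(0,\infty)$. Hence $\Sigma(\cL)$ is closed and has $0$ as an isolated point. Neither (ii) nor $\cL$ changes if $\nu$ is multiplied by $h\ne0$. So it suffices to prove that $\se(\rH)=\Sigma(\cL)$ for $\rH=\rH_{X,\beta}$. Put $P=x+\nu$.

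\emph{Step 1: $\Sigma(\cL)\subset\se(\rH)$.} By \eqref{eq:L}, $c_2^P([t,t+L])\to\infty$. Cut off the solution $1$ by Lemma \ref{lem:cut}(ii) on $[t-L,t]$ and on $[t+1,t+1+L]$. We get functions $f\in\dom(\rH)$ with $\|f\|\ge1$ and $\|\rH f\|\to0$ as $t\to\infty$. Thus $0\in\se(\rH)$.

Let $a\in\cL$, $n\in\N$, $0<\eps<a/4$, and let $t_j$ be as in \eqref{eq:plateau}. Put
\[
F(x)=\cos\frac{\pi n(x-\eps)}{a-2\eps},\qquad u=F'\chi_{[\eps,a-\eps]},\qquad g_j(x)=1+\int_{[0,x)}u(y-t_j)\,dP(y).
\]
Then $g_j\in\gD$ and $\tau_0g_j=-u'(\cdot-t_j)$. Integration by parts and the first relation in \eqref{eq:plateau} show that $g_j(\cdot+t_j)\to F$ in $L^2(\eps,a-\eps)$. On each side of $t_j+[\eps,a-\eps]$ the function $g_j$ is a constant, bounded in $j$.

By the other two relations in \eqref{eq:plateau}, for large $j$ each of the intervals $t_j+[-\eps,\eps]$ and $t_j+[a-\eps,a+\eps]$ contains a subinterval with $c_2^P=1$. Cut the constants off on these subintervals. By Lemma \ref{lem:cut}, the resulting function $f_j\in\dom(\rH)$ and $\rH f_j$ have norms $O(\sqrt\eps)$ outside $t_j+[\eps,a-\eps]$. Therefore
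\[
\liminf_j\|f_j\|^2\ge a/4,\qquad\limsup_j\|(\rH-\pi^2n^2/a^2)f_j\|=O(\sqrt\eps).
\]
The supports tend to infinity and $\eps$ is arbitrary, so $\pi^2n^2/a^2\in\se(\rH)$.

\emph{Step 2: $\se(\rH)\subset\Sigma(\cL)$.} Let $0\ne\lambda\in\se(\rH)$ and $0<\eps<|\lambda|/3$. Take $I_j$ and $f_j$ from Lemma \ref{lem:local}. Since $c_2^P(I_j)$ is bounded, $|I_j|<L$ for large $j$, and so $c_2^\nu(I_j)$ is bounded too. If $|I_j|\to0$ along a subsequence, then $\Phi^P(I_j)\to0$ by \eqref{eq:Z} and \eqref{eq:cont}. Lemma \ref{lem:trace} and \eqref{eq:Bnorm} would then give $(\rH f_j,f_j)\to0$, contradicting $\eps<|\lambda|$. So we may assume that $|I_j|\to2\delta>0$. Then $\osc(I_j)$ is bounded.

Let $t_j$ be the midpoint of $I_j$. Pass to a subsequence for which $\osc(t_j+J)$ has a limit in $[0,\infty]$ for every compact interval $J$ with rational endpoints. Let $G$ be the union of the interiors of those $J$ for which the limit is finite. Then $(-\delta,\delta)\subset G$. Boundedness of the oscillation passes to the union of two overlapping intervals, so $\osc(t_j+J)$ is bounded for each compact interval $J\subset G$. By Lemma \ref{lem:flat} it then tends to zero. On every neighbourhood of a point outside $G$ it tends to infinity. By \eqref{eq:L}, the component of $G$ containing $0$ has finite length $a$, and we conclude that $a\in\cL$. Shift $t_j$ by a constant so that this component becomes $(0,a)$.

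The functions $u_j=f_j'$ belong to $W^{1,2}_0(I_j)$, and $\|u_j'\|=\|\rH f_j\|\le|\lambda|+\eps$. Along a subsequence, $f_j(\cdot+t_j)\to f$ weakly in $L^2(\R)$, and $u_j(\cdot+t_j)\to u$ uniformly and weakly in $W^{1,2}(\R)$. Both limits vanish outside $(0,a)$. Since $df_j=u_j\,dx+u_j\,d\nu$, relations \eqref{eq:plateau} and \eqref{eq:osc} give $f'=u$ in $(0,a)$. So $f$ lies in the domain of the Neumann operator $A=-d^2/dx^2$ on $(0,a)$, and
\[
\|(A-\lambda)f\|\le\eps,\qquad\|Af\|\le|\lambda|+\eps .
\]
By \eqref{eq:flat}, $(\rH f_j,f_j)=\|u_j\|^2+\int|u_j|^2d\nu\to\|u\|^2=(Af,f)$. Hence $|\lambda|-\eps\le(|\lambda|+\eps)\|f\|$, and $\|f\|\ge1/2$. It follows that $\dist(\lambda,\sigma(A))\le2\eps$. Since $\sigma(A)\subset\Sigma(\cL)$ and $\eps$ is arbitrary, $\lambda\in\Sigma(\cL)$.

This proves (i) and the formula for the essential spectrum. The last assertion of the theorem follows, because $0$ is isolated in $\Sigma(\cD)$ when $d^*<\infty$.
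\end{proof}

\subsection{Almost equidistant centers}

For sets $X$ close to a lattice, one value of $h$ is enough.

\begin{proposition}\label{prop:KP}
Let $q$ have vanishing means and let
\begin{equation}\label{eq:KP}
D:=\limsup_{k\to\infty}d_k<\liminf_{k\to\infty}(d_k+d_{k+1}).
\end{equation}
Then $\se(\rH_{X,\beta,q})=\se(\rH^N_X)$ if and only if $|\beta_k|\to\infty$.
\end{proposition}

\begin{proof}
By \eqref{eq:KP}, $d^*<\infty$ and $d_*:=\inf_kd_k>0$. Sufficiency thus follows from Theorem \ref{th:main}.

Conversely, the equality gives $\se(\rH_{X,\beta})\subset\{0\}\cup[\Lambda,\infty)$ with $\Lambda=\pi^2/D^2$. Suppose that $\beta_k\to\gamma\in\R$, $d_k\to a$ and $d_{k+1}\to a'$ along a subsequence. Fix $N\in\N$, a real $u\in C_c^\infty(-a,a')$, and a real $\psi\in C_c^\infty(0,d_*)$ with integral one. Put
\[
u_k=u(\cdot-x_k)-\frac1N\Big(\int u\,dx+\beta_ku(0)\Big)\sum_{i=1}^N\psi(\cdot-x_{k+i}).
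\]
For large $k$ we have $\int u_k\,d(x+\nu)=0$. The primitives $f_k$ of $u_k\,d(x+\nu)$ then belong to $\dom(\rH_{X,\beta})$, are bounded in the graph norm, and tend weakly to zero. Moreover,
\[
\|\rH_{X,\beta}f_k\|^2=\|u'\|^2+O(1/N),\qquad(\rH_{X,\beta}f_k,f_k)=\|u\|^2+\beta_ku(0)^2+O(1/N)
\]
uniformly in $k$. Apply Lemma \ref{lem:ess} with $t$ and with $t^2-\Lambda t$, and let $N\to\infty$. This gives
\[
0\le\Lambda\big(\|u\|^2+\gamma u(0)^2\big)\le\|u'\|^2 .
\]
Since $u$ is arbitrary, the first inequality forces $\gamma\ge0$. The second then yields $\Lambda\le\pi^2/(a+a')^2$, contradicting \eqref{eq:KP}.
\end{proof}

\begin{remark}
The inequality in \eqref{eq:KP} must be strict. Let $\{d_k\}$ repeat the pattern $1,1,2$. Take $\beta_k=0$ between two intervals of length one and $\beta_k=k$ at the other centers. Theorem \ref{th:main}, applied after deleting the centers with $\beta_k=0$, gives $\se(\rH_{X,\beta})=\Sigma(\{2\})=\Sigma(\{1,2\})=\se(\rH^N_X)$.
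\end{remark}

\appendix

\section{Compact perturbations}

Below, $A$ and $B$ are self-adjoint operators in a Hilbert space. The following facts are standard. The first is due to Birman \cite{Bir}.

\begin{lemma}\label{lem:bir}
Let $A$ be lower semibounded with form $\mathfrak t$, and let $\mathfrak s$ be a symmetric form which is compact on $\dom(\mathfrak t)$. Then $\mathfrak t+\mathfrak s$ is closed and lower semibounded on $\dom(\mathfrak t)$, and its operator is resolvent comparable with $A$.
\end{lemma}

\begin{proof}
For large $c$ put $Q=(A+c)^{-1/2}$. The operator $S$ of the form $\mathfrak s[Q\,\cdot]$ is compact, and $\|S\|\to0$ as $c\to\infty$. If $\|S\|<1$, then $\mathfrak t+\mathfrak s+c$ is equivalent to $\mathfrak t+c$. The inverse of its operator is $Q(1+S)^{-1}Q$, which differs from $Q^2$ by a compact operator.
\end{proof}

\begin{lemma}\label{lem:bdd}
If $A$ and $B$ are resolvent comparable and $W$ is bounded and self-adjoint, then $A+W$ and $B+W$ are resolvent comparable.
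\end{lemma}

\begin{proof}
Let $R_A$, $R_B$ be the resolvents at a point $z$ with $\operatorname{Im}z>\|W\|$. The new resolvent difference equals $(1+R_AW)^{-1}(R_A-R_B)(1+WR_B)^{-1}$.
\end{proof}

\begin{lemma}\label{lem:ess}
Let $\alpha\ge0$, $\gamma\in\R$, and let $\alpha t^2+\gamma t\ge0$ on $\se(A)$. If $f_j\in\dom(A)$ tend weakly to zero and $\|Af_j\|$ is bounded, then
\[
\liminf_{j\to\infty}\big(\alpha\|Af_j\|^2+\gamma(Af_j,f_j)\big)\ge0 .
\]
\end{lemma}

\begin{proof}
The function $F(t)=\max\{-\alpha t^2-\gamma t,0\}/(1+t^2)$ is continuous and vanishes on $\se(A)$ and at infinity. So $F(A)$ is compact. The vectors $g_j=(A+i)f_j$ tend weakly to zero, and $\alpha\|Af_j\|^2+\gamma(Af_j,f_j)\ge-(F(A)g_j,g_j)\to0$.
\end{proof}

\end{document}
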